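# A Discontinuous Galerkin Spectral Element Approximation for Moving Hexahedral Meshes with the Energy Growth Rate of the PDE

Claude

*Autonomous unpublished manuscript*

**Abstract.** The skew-symmetric discontinuous Galerkin spectral element method (DGSEM) for moving hexahedral meshes is known to be stable in semi-discrete form if its discrete Jacobian stays positive, with a growth rate that is affected by aliasing. We show that the positivity assumption can fail, and the method can blow up in finite time, under an arbitrarily small periodic mesh motion. We then correct the coefficients element by element, without changing the stencil. For every valid mesh motion and every symmetric system with variable coefficients, the corrected method has a positive Jacobian and the energy growth rate of the PDE. It is conservative and preserves every constant solution. We also construct two linear time discretizations that are conservative and keep the same growth rate. One is implicit and has no step restriction, and the other is explicit under a CFL condition. All three schemes converge with order $N$, the polynomial degree, and we show that this order is sharp for the semi-discrete scheme.

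## 1. Introduction

Flow and wave problems with moving boundaries are usually computed in an arbitrary Lagrangian-Eulerian (ALE) frame, where each moving element is mapped to a fixed reference element. The mesh motion then appears in the coefficients of the equations. A useful approximation should not turn these coefficients into growth that the PDE does not have.

Kopriva, Winters, Bohm and Gassner [1], building on [2] and in parallel with the finite difference work [3], derived a skew-symmetric DGSEM-ALE for linear symmetric systems. They proved that it is stable, conservative and, for constant coefficients, free-stream preserving. Their result has three restrictions. The Jacobian is evolved by a discrete geometric conservation law (GCL) and is assumed to stay away from zero. The growth rate is that of the interpolated coefficients, and constant solutions for variable divergence-free coefficients are not preserved. Finally, time is continuous.

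Later work has extended the theory in several directions. Entropy stable moving mesh schemes were given in [4,5], and space-time schemes on static meshes in [6]. The scheme of [4] also evolves the Jacobian by a discrete GCL. Lundquist, Malan and Nordström [7] evolve it multiplicatively and obtain a semi-bounded system, given an energy estimate for the underlying spatial scheme. Discretely divergence-free coefficients or metric terms on static meshes are constructed in [8–10]. Order $N$ error estimates for semi-discrete flux differencing schemes on static meshes were proved recently in [11,12].

Less is known about explicit time stepping. Runge-Kutta ALE-DG methods up to third order are analyzed in [13]. Energy stability of explicit Runge-Kutta methods for autonomous problems largely fails to carry over to time dependent operators [14]. The remedies known to us are either designed for autonomous operators or depend nonlinearly on the solution [15,16].

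In this paper we remove the three restrictions together. Theorem 1 gives the energy estimate of the PDE, with the same rate, assuming of the geometry only that the exact Jacobian is positive. Theorem 2 gives that estimate for fully discrete schemes of arbitrary order, one of which is linear, explicit and of fixed stencil. Proposition 3 shows that the assumption on the discrete Jacobian cannot be dropped for the scheme of [1].

Several ingredients are borrowed. The two-point form is that of [17]. Fixing the face fluxes and then correcting inside each element follows [8,9], and Lemma 2 is a matrix counterpart of the scaling limiter of [18]. The explicit step combines scattering variables [19], a local space-time predictor [20], an adjoint correction [21] and one Newton-Schulz iteration [22]. The last plays the role that superviscosity has in [15].

Secs. 2 and 3 state the problem and its energy estimate. Sec. 4 constructs the approximation, and Sec. 5 proves its properties. Sec. 6 treats time integration. Sec. 7 contains two examples, and Sec. 8 concludes.

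## 2. The ALE Formulation

We consider
$$
q_t+\sum_{j=1}^3\frac{\partial (A_jq)}{\partial x_j}=0
\tag{2.1}
$$
on a bounded moving domain $\Omega(t)$. The matrices $A_j(\vec x,t)$ are real, symmetric and $C^1$. We write $B=\sum_j\partial A_j/\partial x_j$.

The domain is tiled by finitely many hexahedra $K$, each the image of $E=[-1,1]^3$ under a $C^2$ map $\vec X(\vec\xi,t)$. Neighbors parametrize their common face identically, up to a symmetry of the square. Periodic identifications are allowed. The motion is **valid** if $\mathcal J=\det\nabla_\xi\vec X>0$ on every closed element.

From now on $\partial_i=\partial/\partial\xi^i$, and time derivatives are taken at fixed $\vec\xi$. For cyclic $(i,j,k)$ put
$$
\mathcal J\vec a^{\,i}=\partial_j\vec X\times\partial_k\vec X,\qquad
\mathcal A^i=\mathcal J\vec a^{\,i}\cdot(\vec A-\vec X_tI).
$$
The transformed equation, and the identity that combines the metric identities with the GCL, are
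$$
(\mathcal Jq)_t+\sum_i\partial_i(\mathcal A^iq)=0,\qquad
\mathcal J_tI+\sum_i\partial_i\mathcal A^i=\mathcal JB .
\tag{2.2}
$$
The outward normal components of $\vec{\mathcal A}$ on the two sides of an interior face are opposite.

## 3. The Continuous Energy Estimate

For a symmetric matrix $H$ let $H^\pm=(|H|\pm H)/2\ge0$. Fix any $\gamma\in\mathbb R$ such that
$$
P:=B+2\gamma I\ge0\quad\text{at all points and times.}
\tag{3.1}
$$
Let $\mathcal A_n=\vec n\cdot(\vec A-\vec X_tI)$ on $\partial\Omega$, and impose the boundary condition $\mathcal A_n^-(q-g)=0$. By (2.2), smooth solutions satisfy
$$
\frac d{dt}\|q\|^2+\int_{\partial\Omega}q^T\mathcal A_nq=-\int_\Omega q^TBq .
$$
Therefore
$$
e^{-2\gamma T}\|q(T)\|^2+\int_0^T e^{-2\gamma t}\!\int_{\partial\Omega}q^T\mathcal A_n^+q
\le\|q(0)\|^2+\int_0^T e^{-2\gamma t}\!\int_{\partial\Omega}g^T\mathcal A_n^-g .
\tag{3.2}
$$
No rate below the smallest $\gamma$ allowed by (3.1) is valid for all starting times and data. To see this, concentrate the data near a point where $B$ is almost most negative, along the corresponding eigenvector. For divergence-free coefficients we take $\gamma=0$.

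## 4. A DGSEM-ALE with Prescribed Discrete Divergence

### 4.1 The two-point form

We work on $[-1,1]^d$, with $d=3$ here and $d=4$ in Sec. 6. Let $p$ run over the tensor Legendre-Gauss-Lobatto (LGL) nodes of degree $N\ge1$. Denote the weights by $W_p$, the weights on a face $f$ by $W_{f,p}$, and the derivative matrices by $D^i$. The summation-by-parts property is
$$
W_pD^i_{pp'}+W_{p'}D^i_{p'p}=\delta_{pp'}\sum_{f\ni p}W_{f,p}\hat n_f^i .
\tag{4.1}
$$

Suppose that each element carries symmetric matrices $S_{pp'}=-S_{p'p}$. Suppose also that it carries symmetric face matrices $H_{f,p}$, which are opposite on the two sides of each interior face. Define
$$
\mathcal F_p(Q,g)=\sum_{p'}S_{pp'}(Q_p+Q_{p'})+\sum_{f\ni p}F_{f,p},
\qquad
\operatorname{div}_p=2\sum_{p'}S_{pp'}+\sum_{f\ni p}H_{f,p},
$$
with the numerical flux
$$
F_{f,p}=\tfrac12H_{f,p}(Q_p+Q_p^{\rm ext})-\tfrac\lambda2|H_{f,p}|(Q_p^{\rm ext}-Q_p).
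$$
On interior faces, $Q^{\rm ext}$ is the neighbor's value and $\lambda\in[0,1]$ is fixed. On boundary faces, $Q^{\rm ext}=g$ and $\lambda=1$, so that $F=H^+Q-H^-g$.

**Lemma 1.**

(a) On each element, $\sum_p\mathcal F_p=\sum_{f,p}F_{f,p}$. Interior fluxes cancel in pairs.

(b) If $Q^{\rm ext}=Q$ on all faces, then $\mathcal F_p=\sum_{p'}S_{pp'}(Q_{p'}-Q_p)+\operatorname{div}_pQ_p$.

(c) Summing over all elements, with $[Q]$ the jump across an interior face,
$$
2\sum_pQ_p^T\mathcal F_p=\sum_pQ_p^T\operatorname{div}_pQ_p+\lambda\sum_{\rm int}[Q]^T|H|[Q]+\sum_{\rm bdy}\big(Q^T|H|Q-2Q^TH^-g\big).
$$

*Proof.* Parts (a) and (b) follow from the definitions. For (c), the symmetries of $S$ give $\sum_{p,p'}Q_p^TS_{pp'}Q_{p'}=0$. After the divergence term is subtracted, each face node contributes
$$
2Q^TF-Q^THQ=Q^THQ^{\rm ext}-\lambda Q^T|H|(Q^{\rm ext}-Q).
$$
Add the contributions of the two sides of each interior face, and use $|H|-H=2H^-$ on the boundary. ∎

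A symmetric matrix field $(a^i)$ defines the **uncorrected coefficients**
$$
S^0_{pp'}=\tfrac12\sum_iW_pD^i_{pp'}(a^i_p+a^i_{p'})\quad(p\ne p'),\qquad
H^0_{f,p}=W_{f,p}\sum_i\hat n^i_fa^i_p .
\tag{4.2}
$$
By (4.1), they have the required symmetries and $\operatorname{div}^0_p=W_p\sum_i(D^ia^i)_p$. When $Q^{\rm ext}=Q$,
$$
\mathcal F^0_p=\tfrac12W_p\sum_i\big(D^i(a^iQ)+a^iD^iQ+(D^ia^i)Q\big)_p .
\tag{4.3}
$$
With $a^i=\mathcal A^i$ and $m_p=W_pJ_p$, the scheme of [1] is
$$
\frac d{dt}(m_pQ_p)+\mathcal F^0_p(Q,g)=0,\qquad
\dot J_p=\sum_i\big(D^i(\mathcal J\vec a^{\,i}\cdot\vec X_t)\big)_p .
\tag{4.4}
$$

### 4.2 Approximation of the divergence

We will prescribe the Jacobian and the discrete divergence, and fit the coefficients to them. The prescribed divergence must respect (3.1) and have the exact element mean. The next lemma achieves both.

**Lemma 2.** Let $\omega_p>0$ sum to one, and let $P_p\ge0$ and $M\ge0$ be symmetric matrices. Put
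$$
\epsilon=\Big\|M-\sum_p\omega_pP_p\Big\|,\qquad M_\epsilon=\sum_p\omega_pP_p+\epsilon I .
$$
Define $\tilde P_p=P_p$ if $\epsilon=0$, and otherwise
$$
\tilde P_p=M^{1/2}U_pM^{1/2},\qquad U_p=M_\epsilon^{-1/2}(P_p+\epsilon I)M_\epsilon^{-1/2}.
$$
Then $\tilde P_p\ge0$, $\sum_p\omega_p\tilde P_p=M$, and
$$
\|\tilde P_p-P_p\|\le3\omega_p^{-1}\big(\epsilon+\sqrt{\epsilon\|M\|}\,\big).
\tag{4.5}
$$
The matrices $\tilde P_p$ depend continuously on the data. If $Mc=\beta c$ and $P_pc=\beta c$ for all $p$, then $\tilde P_pc=\beta c$.

*Proof.* Let $\epsilon>0$. We have $U_p\ge0$ and $\sum\omega_pU_p=I$. This gives the first two claims, and also $\|U_p\|\le\omega_p^{-1}$.

Since $\|M-M_\epsilon\|\le2\epsilon$ and the square root is operator monotone, $\|M^{1/2}-M_\epsilon^{1/2}\|\le\sqrt{2\epsilon}$. Using $P_p+\epsilon I=M_\epsilon^{1/2}U_pM_\epsilon^{1/2}$, we obtain
$$
\|\tilde P_p-P_p\|\le\epsilon+\omega_p^{-1}\sqrt{2\epsilon}\,\big(2\|M\|^{1/2}+\sqrt{2\epsilon}\big).
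$$
This implies (4.5), and hence continuity at $\epsilon=0$. Continuity elsewhere is clear. Under the last hypothesis, $U_pc=c$ and $M^{1/2}c=\sqrt\beta\,c$. ∎

The square root in (4.5) is affordable because $\epsilon$ will be a quadrature error of order $2N$.

### 4.3 The corrected approximation

Start from (4.2) with the exact nodal values $a^i=\mathcal A^i$. On each element, at each time, perform four steps.

1. **Jacobian.** Set $J_p=\theta\mathcal J_p$ and $m_p=W_pJ_p$, where $\theta=|K|/\sum_pW_p\mathcal J_p$.

2. **Faces.** Set $H_{f,p}=H^0_{f,p}+W_{f,p}\delta_f$, where the constant matrix $\delta_f$ makes $\sum_pH_{f,p}=\int_f\vec{\mathcal A}\cdot\hat n_f$. The two sides of an interior face still have opposite matrices.

3. **Divergence.** Apply Lemma 2 to the nodal values of $P$, with $\omega_p=m_p/|K|$ and $M=|K|^{-1}\int_KP$. Set $\tilde B_p=\tilde P_p-2\gamma I$.

4. **Interior.** Form the residual
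$$
R_p=m_p\tilde B_p-\dot m_pI-2\sum_{p'}S^0_{pp'}-\sum_{f\ni p}H_{f,p}.
$$
List the nodes as $p_1,p_2,\dots$ along a path through the tensor grid that visits each node once. Obtain $S$ from $S^0$ by adding $\frac12\sum_{l\le j}R_{p_l}$ to $S^0_{p_jp_{j+1}}$ and subtracting the same matrix from $S^0_{p_{j+1}p_j}$.

By (2.2) and the divergence theorem,
$$
\sum_pR_p=\int_KB-\frac{d|K|}{dt}I-\int_{\partial E}\vec{\mathcal A}\cdot\hat n=0 .
$$
Step 4 therefore adds exactly $R_p$ to the divergence at every node, including the last one. Hence
$$
\dot m_pI+\operatorname{div}_p=m_p\tilde B_p,\qquad \tilde B_p\ge-2\gamma I .
\tag{4.6}
$$
The approximation is
$$
\frac d{dt}(m_pQ_p)+\mathcal F_p(Q,g)=0 .
\tag{4.7}
$$
It has the same stencil as (4.4). The element and face integrals of the data are taken to be exact. For polynomial maps and coefficients they can be evaluated by Gauss quadrature.

*Remark 1.* In general, (4.6) cannot be obtained by changing only the nodal values $a^i$. Every $\sum_iD^ia^i$ is discretely orthogonal to $L_N(\xi^1)L_N(\xi^2)L_N(\xi^3)$, where $L_N$ is the Legendre polynomial. This is why we correct the two-point coefficients.

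## 5. Properties of the Approximation

Write $\|Q\|_m^2=\sum_K\sum_pm_p|Q_p|^2$.

For error estimates we need a notion of refinement. A family of meshes with parameter $h\le1$ is **regular** if
$$
|\Omega(t)|\le C,\qquad \mathcal J\ge c_0h^3,\qquad
|\partial_\xi^\alpha\partial_t^k\vec X|\le C_{\alpha k}h^{|\alpha|}\quad(|\alpha|+k\ge1),
$$
with $c_0>0$, and the $A_j$ are smooth and bounded together with all their derivatives. Uniform subdivision of a smooth valid mesh on a finite time interval gives such a family. A *smooth solution* is likewise bounded with all its derivatives.

**Theorem 1.** Let the motion be valid, let $N\ge1$, let $\gamma$ satisfy (3.1), and let $g$ be continuous. Then (4.7) has a unique solution for as long as the motion is defined, with the following properties.

(i) *Jacobian.* We have $\sum_pm_p=|K|$ and $\kappa^{-1}\le J_p/\mathcal J_p\le\kappa$, where $\kappa=\max_E\mathcal J/\min_E\mathcal J$ on the element at the current time.

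(ii) *Stability.*
$$
e^{-2\gamma T}\|Q(T)\|_m^2+\int_0^Te^{-2\gamma t}\sum_{\rm bdy}Q^TH^+Q\,dt
\le\|Q(0)\|_m^2+\int_0^Te^{-2\gamma t}\sum_{\rm bdy}g^TH^-g\,dt .
$$

(iii) *Conservation.* On each element, $\frac d{dt}\sum_pm_pQ_p=-\sum_{f,p}F_{f,p}$, and interior fluxes cancel.

(iv) *Free-stream preservation.* If $c$ is a constant vector with $Bc\equiv0$, then $Q\equiv c$ solves (4.7) with $g=c$.

(v) *Convergence.* Let $q$ be a smooth solution, and take initial and boundary data from its nodal values. On a regular family,
$$
\|Q(T)-q(T)\|_m\le Ch^N\int_0^Te^{\gamma t}dt ,
$$
where $C$ depends only on $N$, $\gamma$ and the regularity bounds. On a fixed smooth mesh, the error decays faster than every power of $N$.

### 5.1 Stability

The factor $\theta$ is a quotient of two averages of $\mathcal J$, which proves (i). Thus (4.7) is a linear system with continuous coefficients and positive $C^1$ masses, and its solution exists globally.

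Since $\frac d{dt}(m|Q|^2)=2Q^T\frac d{dt}(mQ)-\dot m|Q|^2$, Lemma 1(c) and (4.6) give
$$
\begin{aligned}
\frac d{dt}\|Q\|_m^2={}&-\sum_pm_pQ_p^T\tilde B_pQ_p-\lambda\sum_{\rm int}[Q]^T|H|[Q]\\
&-\sum_{\rm bdy}\big(Q^TH^+Q+(Q-g)^TH^-(Q-g)-g^TH^-g\big).
\end{aligned}
\tag{5.1}
$$
The first term is at most $2\gamma\|Q\|_m^2$. Multiplying by $e^{-2\gamma t}$ and integrating proves (ii).

*Remark 2.* The LGL and $L^2(E)$ norms are equivalent on polynomials of degree $N$, uniformly in $N$ [23]. By (i), $\|\cdot\|_m$ is therefore equivalent to the $L^2(\Omega(t))$ norm. The constants depend on the current mesh and not on its history.

### 5.2 Conservation and free-stream preservation

Part (iii) is Lemma 1(a). If $Bc\equiv0$, then Lemma 2 with $\beta=2\gamma$ gives $\tilde B_pc=0$. By Lemma 1(b) and (4.6), the left side of (4.7) at $Q=g=c$ equals $m_p\tilde B_pc=0$. This proves (iv).

### 5.3 Convergence

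Say that a function has **size** $s$ if all its derivatives satisfy $|\partial_\xi^\alpha\partial_t^kf|\le C_{\alpha k}sh^{|\alpha|}$. Sizes multiply under products, and $\partial_i$ multiplies the size by $h$. On a regular family, $\mathcal J^{\pm1}$ has size $h^{\pm3}$, $\mathcal A^i$ has size $h^2$, and $q$ and $B$ have size $1$.

For a function $f$ of size $s$, the one-dimensional interpolation and quadrature error formulas give
$$
D^if-\partial_if=O(sh^{N+1}),\qquad \sum_pW_pf_p-\int_Ef=O(sh^{2N}).
\tag{5.2}
$$
The same quadrature bound holds on faces. Consequently, $\theta-1$ has size $h^{2N}$, $\delta_f=O(h^{2N+2})$, and $\epsilon=O(h^{2N})$ in Step 3. By (4.5), $\tilde B_p-B_p=O(h^N)$.

The residual can be written as
$$
R_p=W_p\Big(\theta\mathcal J\tilde B-(\theta\mathcal J)_tI-\sum_iD^i\mathcal A^i\Big)_p-\sum_{f\ni p}W_{f,p}\delta_f .
$$
By (2.2) it is $O(h^{N+3})$. Hence
$$
S-S^0=O(h^{N+3}),\qquad H-H^0=O(h^{N+3}).
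\tag{5.3}
$$
Now (2.2), (4.3), (5.2) and (5.3) bound the truncation error:
$$
\tau_p:=\frac d{dt}(m_pq_p)+\mathcal F_p(q,q)=O(h^{N+3}).
$$
Thus $\|\tau/m\|_m\le Ch^N$.

The error $z=Q-q$ satisfies $\frac d{dt}(mz)+\mathcal F(z,0)=-\tau$. The computation of (5.1) gives
$$
\frac d{dt}\|z\|_m^2\le2\gamma\|z\|_m^2+Ch^N\|z\|_m ,
$$
and the first claim of (v) follows.

On a fixed smooth mesh, both errors in (5.2) decay faster than every power of $N$ [23]. The remaining operations are a square root, division by weights with $W_p^{-1}=O(N^6)$, and sums of at most $(N+1)^3$ terms. These operations preserve such decay, which proves the second claim. ∎

## 6. Time Integration

### 6.1 Space-time coefficients

On $[t_n,t_{n+1}]$ put
$$
t=t_n+\tfrac{\Delta t}2(1+\xi^0),\qquad \rho=e^{2\gamma(t-t_n)},\qquad y=q/\rho ,
$$
and
$$
a^0=\rho\mathcal JI,\qquad a^i=\tfrac{\Delta t}2\rho\mathcal A^i,\qquad \mu=\tfrac{\Delta t}2\rho\mathcal J .
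$$
Then (2.2) becomes
$$
\sum_{i=0}^3\partial_i(a^iy)=0,\qquad \sum_{i=0}^3\partial_ia^i=\mu P\ge0 .
\tag{6.1}
$$
The conserved density $a^0y=\mathcal Jq$ is unchanged, and the divergence is now nonnegative.

We repeat Sec. 4.3 on the four-dimensional LGL grid of degree $N$, whose nodes we denote by $\nu$.

1. Form (4.2), with $J=\theta\mathcal J$ in place of $\mathcal J$ in $a^0$. The bottom and top face matrices are then $-m_p(t_n)I$ and $e^{2\gamma\Delta t}m_p(t_{n+1})I$. Their sums equal the exact face integrals.
2. Correct the six lateral faces by constants, so that their sums also equal the exact integrals.
3. Rescale the numbers $W_\nu\mu(\xi_\nu)$ by a common factor to obtain $\mu_\nu$ with sum $\int\mu$. Apply Lemma 2 to the nodal values of $P$, with $\omega_\nu=\mu_\nu/\int\mu$ and $M=\int\mu P/\int\mu$.
4. Correct $S^0$ along a path so that $\operatorname{div}_\nu=\mu_\nu\tilde P_\nu$. This is possible because the residuals sum to zero by (6.1).

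The bottom and top count as boundary faces. The boundary data $\bar g$ are $Q^n$ at the bottom and $g/\rho$ on the lateral boundary. No data are needed at the top, where $H^-=0$.

Define $\mathcal LY=\mathcal F(Y,0)$. Let $GY$ be the vector with the following three groups of components:

- $|H|^{1/2}Y$ at each node of each boundary face;
- $\sqrt\lambda\,|H|^{1/2}[Y]$ at each pair of interior face nodes;
- the volume components $(\mu_\nu\tilde P_\nu)^{1/2}Y_\nu$.

In the Euclidean inner product, Lemma 1(c) says that
$$
\mathcal L+\mathcal L^T=G^TG .
\tag{6.2}
$$
The **physical input** $w$ has components $(H^-)^{1/2}\bar g$ on the boundary and zero elsewhere. Thus $\mathcal F(Y,\bar g)=\mathcal LY-G^Tw$.

A time step will be a linear map $v=\Sigma w$ on the target space of $G$. The new solution is read from the top components of the output:
$$
v_{{\rm top},p}=e^{-\gamma\Delta t}\,m_p(t_{n+1})^{1/2}\,Q^{n+1}_p .
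\tag{6.3}
$$

### 6.2 An implicit and an explicit step

The **implicit step** solves $\mathcal LY=G^Tw$ and sets $\Sigma w=GY-w$.

The explicit step uses two element-local predictors. Let $\mathcal NY=\mathcal J^{-1}\sum_{i=1}^3\mathcal A^iD^iY$. Let $\mathcal I_n$ and $\mathcal I_{n+1}$ integrate the time interpolant of a nodal vector, starting from $t_n$ and $t_{n+1}$ respectively. For any $w$, put $\hat w_\nu=\mu_\nu^{-1/2}\tilde P_\nu^{1/2}w^{\rm vol}_\nu$, and define $\hat v$ in the same way.

The forward predictor $Zw$ is the iterate $Y^{(N)}$ of
$$
Y^{(0)}=m(t_n)^{-1/2}w_{\rm bot},\qquad
Y^{(j+1)}=Y^{(0)}-\mathcal I_n\big(\mathcal NY^{(j)}+\tilde PY^{(j)}-\hat w\big).
$$
The backward predictor $Z'v$ is the iterate $Y^{(N)}$ of
$$
Y^{(0)}=e^{-\gamma\Delta t}m(t_{n+1})^{-1/2}v_{\rm top},\qquad
Y^{(j+1)}=Y^{(0)}-\mathcal I_{n+1}\big(\mathcal NY^{(j)}+\hat v\big).
$$
In both cases $Y^{(0)}$ is constant in time. The **explicit step** is
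$$
\Sigma=\tfrac12\Sigma_0\big(3I-\Sigma_0^T\Sigma_0\big),\qquad
\Sigma_0=-I+GZ+Z'^T(G^T-\mathcal LZ).
\tag{6.4}
$$
No system coupling different nodes is solved. The new solution on an element depends only on data within three layers of face neighbors.

**Theorem 2.** Let the motion be valid, let $N\ge1$, and let $\gamma$ satisfy (3.1). The implicit step is well defined for every $\Delta t>0$ and satisfies (i)–(iii) below. The explicit step satisfies (i)–(iii) whenever $\|\Sigma_0\|\le2$. Sums marked "lat" run over the lateral boundary.

(i) *Stability.*
$$
e^{-2\gamma\Delta t}\|Q^{n+1}\|_m^2+\sum_{\rm lat}|v|^2\le\|Q^n\|_m^2+\sum_{\rm lat}\bar g^TH^-\bar g .
$$
In particular, $\|Q^n\|_m\le e^{\gamma t_n}\|Q^0\|_m$ when $g=0$ and $t_0=0$.

(ii) *Conservation.*
$$
\sum m_p(t_{n+1})Q_p^{n+1}=\sum m_p(t_n)Q_p^n-\sum_{\rm lat}\big((H^+)^{1/2}v-H^-\bar g\big).
$$
The same balance holds on each element, up to antisymmetric exchanges with nearby elements.

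(iii) *Free-stream preservation.* If $\gamma=0$ and $Bc\equiv0$, then $Q^n=g=c$ implies $Q^{n+1}=c$. This covers all divergence-free coefficients.

(iv) *CFL condition and convergence.* For a regular family there is a $c_*>0$, independent of $h$ and $n$, such that $\Delta t\le c_*h$ implies $\|\Sigma_0\|\le2$. Under this condition, with data taken from a smooth solution, both steps satisfy
$$
\|Q^n-q(t_n)\|_m\le Ch^N\int_0^{t_n}e^{\gamma t}dt .
$$

### 6.3 Stability

By (6.2), each of $\mathcal Lz=0$ and $\mathcal L^Tz=0$ implies $Gz=0$. Therefore $G^Tw$ is orthogonal to $\ker\mathcal L^T$, so the implicit equation has a solution, and $GY$ is the same for all solutions. Moreover,
$$
|GY-w|^2=2\langle\mathcal LY,Y\rangle-2\langle G^Tw,Y\rangle+|w|^2=|w|^2 .
$$
Thus the implicit $\Sigma$ is orthogonal.

For the explicit step, each singular value $s$ of $\Sigma_0$ is replaced by $|s(3-s^2)|/2$. This is at most one for $0\le s\le2$.

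In both cases $|v|\le|w|$. Keeping only the top and lateral components of $v$ proves (i).

### 6.4 Conservation and free-stream preservation

For arbitrary $Y$ and $w$, put $v=GY-w$ and $\tau=\mathcal LY-G^Tw$. By (6.2), $G^Tv=\mathcal L^TY+\tau$. Substitution in (6.4) gives
$$
\begin{aligned}
\Sigma_0w-v&=(G-Z'^T\mathcal L)(Zw-Y)-Z'^T\tau,\\
\Sigma_0^Tv-w&=(G-Z^T\mathcal L^T)(Z'v-Y)+Z^T\tau .
\end{aligned}
\tag{6.5}
$$

Take $Y=c$, an arbitrary constant vector. Let $v_c$ equal $(H^+)^{1/2}c$ on the boundary and zero elsewhere, and let $w_c=Gc-v_c$. Then $w_c$ has boundary components $(H^-)^{1/2}c$, zero interior face components, and volume components $(\mu_\nu\tilde P_\nu)^{1/2}c$.

Lemma 1(b) gives $\tau=0$. Also $\hat w_c=\tilde Pc$ and $\hat v_c=0$, so $Zw_c=Z'v_c=c$. By (6.5), $\Sigma_0w_c=v_c$ and $\Sigma_0^Tv_c=w_c$. Hence
$$
\Sigma w_c=v_c,\qquad \Sigma^Tv_c=w_c
\tag{6.6}
$$
for the explicit step. For the implicit step, (6.6) follows from $\tau=0$ and orthogonality.

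For a physical input, the identity $\langle\Sigma w,v_c\rangle=\langle w,w_c\rangle$, valid for every $c$, is the global balance in (ii). The implicit step is conservative on each element by Lemma 1(a).

For the explicit step, let $\chi_K$ select the boundary and volume components of $K$. Then (6.6) gives
$$
\langle\Sigma w,\chi_Kv_c\rangle-\langle\chi_Kw,w_c\rangle
=\sum_{K'}\big(\langle\Sigma\chi_{K'}w,\chi_Kv_c\rangle-\langle\Sigma\chi_Kw,\chi_{K'}v_c\rangle\big).
$$
The left side is the balance on $K$. The summands are antisymmetric in $K$ and $K'$, and they vanish beyond three layers. This completes (ii).

If $\gamma=0$ and $Bc\equiv0$, Lemma 2 gives $\tilde P_\nu c=0$. Then $w_c$ is the physical input for $Q^n=g=c$, and (6.6) proves (iii).

### 6.5 The CFL condition and convergence

Let $\sigma=\Delta t/h\le1$. We first repeat the estimates of Sec. 5.3 in four dimensions.

For a function of size $s$, the error of $D^0$ is $O(s\Delta t^{N+1})$, and the quadrature error is still $O(sh^{2N})$. The field $a^0$ has size $h^3$, and the other $a^i$ have size $\Delta t\,h^2$. Replacing $\mathcal J$ by $\theta\mathcal J$ changes $\partial_0a^0$ and $\partial_0(a^0y)$ by $O(\Delta t\,h^{2N+3})$. The lateral face corrections are $O(\Delta t\,h^{2N+2})$. Therefore
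$$
\tilde P-P=O(h^N),\qquad
S-S^0,\ \ H-H^0,\ \ \mathcal F(y,y)=O(\Delta t\,h^{N+3}).
\tag{6.7}
$$

**The norm of $\Sigma_0$.** Let a star denote the operator obtained by freezing the masses at $t_n$ and keeping only the time derivative. That is, $a^0=J(t_n)I$, the other $a^i$ and the volume components vanish, and both predictors return $Y^{(0)}$ with $\Delta t=0$.

All our matrices have a bounded number of nonzero entries in each row and column, so entrywise bounds are also norm bounds. Using (6.7), $\mu_\nu\asymp\Delta t\,h^3$ and $\|\mathcal I_n\mathcal N\|,\|\mathcal I_{n+1}\mathcal N\|=O(\sigma)$, we find
$$
\|\mathcal L-\mathcal L_*\|\le C\sigma h^3,\qquad
\|G-G_*\|\le C\sqrt\sigma\,h^{3/2},\qquad
\|Z-Z_*\|+\|Z'-Z'_*\|\le C\sqrt\sigma\,h^{-3/2}.
$$
The starred operators obey the corresponding bounds without the factors of $\sigma$. Hence $\|\Sigma_0-\Sigma_{0*}\|\le C\sqrt\sigma$.

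For vectors that are constant in time, $\langle\mathcal L_*Y,Y'\rangle=\sum_pm_pY_p^TY'_p$. Inserting this in (6.4) gives
$$
\langle\Sigma_{0*}w,v\rangle=\langle w_{\rm bot},v_{\rm top}\rangle-\langle w_{\rm rest},v_{\rm rest}\rangle ,
$$
where "rest" denotes all components other than top and bottom. Thus $\|\Sigma_0\|\le1+C\sqrt\sigma$, which is at most $2$ for small $\sigma$.

The operator $\mathcal L_*$ is block diagonal, and each block is $m_p$ times one fixed matrix. If $\mathcal L_*z=0$, then $G_*z=0$, so $z$ vanishes at the bottom. The equation then reduces to $D^0z=0$, so $z=0$. It follows that $\|\mathcal L^{-1}\|\le Ch^{-3}$ for small $\sigma$. Choose $c_*\le1$ so that both conclusions hold.

**The predictors.** Let $Y$ be the nodal values of the exact $y$, let $w_q$ be the corresponding physical input, and let $v_q=GY-w_q$. Then $\hat w_q=0$ and $\hat v_q=\tilde PY$. The exact solution satisfies
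$$
y_t=-\mathcal J^{-1}\sum_i\mathcal A^i\partial_iy-Py .
$$
By (5.2) and (6.7), $Y$ is a fixed point of both predictor iterations up to $O(\Delta t\,h^N)$. The forward errors $z^{(j)}=Y^{(j)}-Y$ therefore satisfy
$$
z^{(j+1)}=-\mathcal I_n(\mathcal N+\tilde P)z^{(j)}+O(\Delta t\,h^N).
$$

We claim that, at each time node, $z^{(j)}$ is a function of $\vec\xi$ of size $\Delta t^{j+1}$ plus a nodal remainder $O(\Delta t\,h^N)$. For $j=0$ this follows from the smoothness of $y$.

The operator $\mathcal J^{-1}\sum\mathcal A^i\partial_i+P$ preserves sizes. On a function of size $s$ it differs from $\mathcal N+\tilde P$ by $O(sh^N)$. Integration in time contributes a factor $\Delta t$, and $\mathcal I_n(\mathcal N+\tilde P)$ is bounded on the remainders. The claim follows by induction.

The backward errors satisfy the same recursion with $\mathcal I_{n+1}\mathcal N$. Since $\Delta t^{N+1}\le\Delta t\,h^N$, both $Zw_q-Y$ and $Z'v_q-Y$ are $O(\Delta t\,h^N)$ at every node.

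**The error.** There are $O(h^{-3})$ nodes, and $\tau=\mathcal F(y,y)$ is bounded in (6.7). Hence (6.5) gives
$$
|\Sigma_0w_q-v_q|+|\Sigma_0^Tv_q-w_q|\le C\Delta t\,h^N .
$$
Together with $\|\Sigma_0\|\le2$ and (6.4), this yields $|\Sigma w_q-v_q|\le C\Delta t\,h^N$. For the implicit step, the same bound follows from $\Sigma w_q-v_q=-G\mathcal L^{-1}\tau$.

The actual input differs from $w_q$ only at the bottom. Since $\|\Sigma\|\le1$, (6.3) gives
$$
e^{-\gamma\Delta t}\|Q^{n+1}-q(t_{n+1})\|_m\le\|Q^n-q(t_n)\|_m+C\Delta t\,h^N .
$$
Summation over the steps proves (iv). ∎

## 7. Examples

### 7.1 Breakdown of the Jacobian evolved by the GCL

Take a single element, with coordinates $(\xi,\eta,\zeta)$, and the motion
$$
x=\xi+\varepsilon(1-\xi^2)\cos t,\qquad
y=\eta+\varepsilon(1-\eta^2)L_N'(\xi)\sin t,\qquad z=\zeta .
\tag{7.1}
$$

**Proposition 3.** Let $N\ge2$ and $0<\varepsilon<1/(N(N+1))$. The motion (7.1) is valid and periodic, and it maps the cube onto itself. The Jacobian of scheme (4.4), initialized exactly, reaches zero at a first time
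$$
t^*<2\pi+\frac1{\varepsilon^2N(N+1)} .
$$
For the scalar equation (2.1) with $A_j=0$, there are initial data for which the solution of (4.4) is unbounded in $L^2$ as $t\uparrow t^*$.

*Proof.* Since $|L_N'|\le N(N+1)/2$,
$$
\mathcal J=(1-2\varepsilon\xi\cos t)(1-2\varepsilon\eta L_N'(\xi)\sin t)>0 .
$$
The map is triangular, and each coordinate is increasing and fixes $\pm1$. The map and its metric terms have degree at most $N$ in each variable, so they are represented exactly.

The mesh fluxes $\psi^i=\mathcal J\vec a^{\,i}\cdot\vec X_t$ are $\psi^3=0$ and
$$
\begin{aligned}
\psi^1&=-\varepsilon(1-\xi^2)\sin t+2\varepsilon^2\eta(1-\xi^2)L_N'\sin^2t,\\
\psi^2&=(1-\eta^2)\big[\varepsilon^2(1-\xi^2)L_N''\sin^2t+\varepsilon(1-2\varepsilon\xi\cos t)L_N'\cos t\big].
\end{aligned}
$$
Every term is interpolated exactly except the last term of $\psi^1$, which vanishes at all LGL nodes. Using $((1-\xi^2)L_N')'=-N(N+1)L_N$, we obtain
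$$
\dot J=\mathcal J_t+2\varepsilon^2N(N+1)\,\eta L_N(\xi)\sin^2t
$$
at the nodes. Therefore
$$
J=\mathcal J+\varepsilon^2N(N+1)(t-\sin t\cos t)\,\eta L_N(\xi).
$$
At $(\xi,\eta)=(1,-1)$ and $t=2\pi k$, this equals $1-2\varepsilon-2\pi k\varepsilon^2N(N+1)$. The bound on $t^*$ follows.

For $A_j=0$ we have $\mathcal A^i=-\psi^i$, so $H^0=0$ and $\operatorname{div}^0_p=-\dot m_p$. By Lemma 1(c), $\|Q\|_m$ is constant on $[0,t^*)$. The propagator of $\sqrt m\,Q$ is thus an orthogonal matrix. The propagator of $Q$ then has norm at least a constant times $(\min_pm_p)^{-1/2}$, which tends to infinity. Hence one of its columns is unbounded. ∎

For $N=4$ and $\varepsilon=0.02$, the exact Jacobian never falls below $0.57$, while the discrete one vanishes within twenty periods. By Theorem 1, the solution of (4.7) remains bounded for all time.

### 7.2 Sharpness of the convergence order

**Proposition 4.** For every $N\ge1$ and $\lambda\in[0,1]$, the exponent $N$ in Theorem 1(v) cannot be increased.

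*Proof.* Use a static mesh of cubes of side $h$ on $[0,1]^3$, with
$$
A_1=\begin{pmatrix}1&e^x\\e^x&e^{2x}\end{pmatrix},\qquad A_2=A_3=0,\qquad q=\begin{pmatrix}-e^x\\1\end{pmatrix}.
$$
Since $A_1q=0$, this is a steady solution, and $q^TBq=0$.

The smallest eigenvalue of $B$ is $-1/(1+\sqrt{1+e^{-2x}})$, which decreases strictly in $x$. Hence $P$ is uniformly positive definite for $x\le1/2$. There the formula of Lemma 2 gives $\tilde B-B=O(\epsilon)=O(h^{2N})$.

Let $\phi_p=L_N(\xi_p)q_p$ on the elements contained in $x\le1/2$, and let $\phi_p=0$ elsewhere. Each $H_{f,p}$ is a multiple of $A_1(x_p)$, so $q_p^TF_{f,p}=0$ for all states. Also $q_p^TA_1(x_{p'})=O(h)$ within an element, so $q_p^TS_{pp'}=O(h^3)$. It follows that, for every $z$,
$$
\Big|\sum_p\phi_p^T\mathcal F_p(z,0)\Big|\le C\|z\|_m .
\tag{7.2}
$$

Lemma 1(b), (4.6) and (5.3) give, on the support of $\phi$,
$$
q_p^T\tau_p=-\frac{h^2}8W_p\sum_{p'}D^1_{pp'}\big(e^{x_{p'}}-e^{x_p}\big)^2+O(h^{N+4}).
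$$
The function $(e^x-e^{x_p})^2$ has zero derivative at $x_p$. Its derivative of order $N+1$ is $(2^{N+1}-2)e^{2x_p}+O(h)$ on the element. The derivative of the monic LGL nodal polynomial is a positive multiple of $L_N$. The interpolation error formula therefore yields
$$
q_p^T\tau_p=c_Nh^{N+3}W_pe^{2x_p}L_N(\xi_p)+O(h^{N+4}),\qquad c_N>0 .
$$
Thus $\sum\phi_p^T\tau_p\ge ch^N$ for small $h$.

Test the error equation $m\dot z+\mathcal F(z,0)=-\tau$ with $\phi$ and integrate over $[0,1]$. By (7.2), $\sup_{t\le1}\|z(t)\|_m\ge c'h^N$ with $c'>0$. ∎

## 8. Conclusion

Evolving the Jacobian by the discrete GCL can destroy a valid moving mesh computation in finite time. Prescribing the Jacobian and the discrete divergence, and fitting the two-point coefficients to them, gives a conservative DGSEM-ALE with the energy growth rate of the PDE. The same rate is retained by an implicit step of any size and by a linear explicit step under a CFL condition.

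Some limits remain. The construction uses exact element and face integrals of the data, and the error estimates are for regular mesh families. The fully discrete free-stream statement requires $\gamma=0$. We have not optimized the CFL constant or tested the cost of the explicit step numerically.
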